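\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dlog}{dlog}
\def\bbA{\mathbb A}
\def\bbG{\mathbb G}
\def\bbK{\mathbb K}
\def\bbP{\mathbb P}
\def\bbQ{\mathbb Q}
\def\bbR{\mathbb R}
\def\bbZ{\mathbb Z}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\cV{\mathcal V}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\oY{\overline{Y}}
\def\oU{\overline{U}}
\def\tN{\widetilde{N}}
\def\tM{\widetilde{M}}
\def\tw{\widetilde{w}}
\def\tF{\widetilde{F}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

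\begin{document}

\title{Sch\"on Open Subvarieties in Tori of Dimension $2n+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luxton and Qu proved Tevelev's conjecture in characteristic $0$: every variety has an open subset which is sch\"on in some torus. We show that a torus of dimension $2n+1$ suffices for all varieties of dimension $n$, both with constant coefficients and over the field of Puiseux series. Over the Puiseux series this bound is optimal for every $n$. With constant coefficients the optimal bound is $2n$ or $2n+1$, and for $n\geq2$ it is exactly $2n+1$ if the torus has to retain the intrinsic tropicalization.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Throughout, $k$ is an algebraically closed field of characteristic $0$, $\bbK=\bigcup_d k((t^{1/d}))$ is the field of Puiseux series, varieties are irreducible, and $n\geq 1$.

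A closed subvariety $Y$ of a torus $T$ is \emph{sch\"on} in $T$ if its closure $\oY$ in some toric variety $X(\Delta)$ is proper and the structure map $T\times\oY\to X(\Delta)$ is smooth and surjective. The notion is due to Tevelev, who conjectured that such varieties occur as open subsets of every variety \cite[Remark 3.3]{Tev07}. Luxton and Qu proved this in characteristic $0$. They also extended the definition and the result to varieties over $\bbK$, by means of toric schemes over a discrete valuation ring.

\begin{Theorem}[{\cite[Theorems 1.4 and 6.11]{LQ09}}]\label{LQ}
Every variety over $k$ or over $\bbK$ has a dense open subvariety which is sch\"on in some torus. Over $k$ one may take the intrinsic torus.
\end{Theorem}

Tevelev later showed that any embedded resolution is induced by a map of toric varieties \cite{Tev14}. Both constructions use many general hyperplane sections, and the dimension of the torus grows with the variety. In view of the classical embedding of a smooth projective $n$-fold in $\bbP^{2n+1}$, one asks:

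\begin{Question}\label{ques}
Can the dimension of the torus in Theorem \ref{LQ} be bounded in terms of the dimension of the variety, and what is the best bound?
\end{Question}

General projection does not answer this. A homomorphism of tori which embeds the initial degenerations of $Y$ must be injective modulo every prime on the lattice of each cone. If $Y$ is the complement of $2^r$ general lines in $\bbP^2$, any two of its $2^r$ rays span a cone, so no homomorphism to $\bbG_m^r$ has this property modulo $2$. Hence $Y$ must be shrunk, and each divisor that is removed creates new cones to be controlled.

The closest results we know concern curves. Baker and Rabinoff \cite[\S8]{BR15} tropicalize a given skeleton of a curve faithfully in dimension $3$. For Mumford curves, Gunn and Jell \cite{GJ19} do so for the whole skeleton created by the three functions. Castryck and Voight \cite{CV09} show that a general curve of genus at least $5$ is not birational to a sch\"on curve in $\bbG_m^2$. In higher dimension there is a topological analogue, the embedding of Berkovich spaces in $\bbR^{2n+1}$ by Hrushovski, Loeser and Poonen \cite{HLP14}.

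For a closed subvariety $U\subset T$ over $k$, the tropicalization of $U$ in its intrinsic torus maps onto the tropicalization in $T$. We call the embedding \emph{tropically intrinsic} if this map is bijective. We answer Question \ref{ques} as follows.

\begin{Theorem}\label{main}
Every variety of dimension $n$ over $k$ or over $\bbK$ has a dense open subvariety which is sch\"on in $\bbG_m^{2n+1}$. Over $k$, for $n\geq2$, the embedding can be chosen tropically intrinsic.
\end{Theorem}

Over $\bbK$ the bound is sharp in every dimension, even up to birational equivalence.

\begin{Theorem}\label{lowerK}
Let $\ell_1,\dots,\ell_{2n+3}$ be general linear forms and $G$ a general form of degree $2n+3$ on $\bbP^{n+1}_k$. The smooth hypersurface
$$V=\{\ell_1\cdots\ell_{2n+3}=tG\}\subset\bbP^{n+1}_{\bbK}$$
is not birational to a sch\"on subvariety of a torus of dimension at most $2n$.
\end{Theorem}

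Over $k$ the second assertion of Theorem \ref{main} is sharp.

\begin{Theorem}\label{lowerk}
Let $C=\bbA^1_k\setminus\{x(x^3-1)=0\}$, and let $U\subset C^n$ be a dense open subvariety which is sch\"on in a torus $T$. Then $\dim T\geq 2n$. If the embedding is tropically intrinsic, then $\dim T\geq 2n+1$.
\end{Theorem}

For arbitrary sch\"on embeddings over $k$ the best bound is therefore $2n$ or $2n+1$. It is $3$ for $n=1$ by \cite{CV09}. For $n\geq 2$ we have not been able to decide between the two values.

To prove Theorem \ref{main} we start from Theorem \ref{LQ} and take as new coordinates $2n+1$ Laurent polynomials with general coefficients and carefully chosen exponents. On an initial degeneration fibred in $e$-dimensional tori over a stratum, some of the first $2e$ polynomials become monomials which control the fibres. The last $2(n-e)+1$ embed the stratum. The combinatorics is in the spirit of the Kolmogorov--Ostrand coverings \cite{Ost65}. Theorem \ref{lowerK} rests on the van Kampen--Flores theorem, with an additional argument because a skeleton need not embed in the tropicalization of a sch\"on variety. Theorem \ref{lowerk} is proved by a trace computation, suggested by Wahl's use of Gaussian maps to obstruct embeddings of curves in surfaces \cite{Wah87}.

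Section 2 collects the facts on sch\"on varieties that we need. The exponents are chosen in section 3, and Theorem \ref{main} is deduced in section 4. Sections 5 and 6 contain the proofs of Theorems \ref{lowerk} and \ref{lowerK}.

\section{Preliminaries}

\subsection{Notation}
Let $T$ be a torus with character lattice $M$ and dual lattice $N$, and let $Y\subset T$ be a closed subvariety. Tropicalizations are taken with the minimum convention. Put $R=k[[t]]$. We replace $t$ by a root of $t$ whenever convenient. The following notation lets us treat both ground fields at once.

Over $k$, put $\tN=N$, $\tM=M$, $\cT(Y)=\trop(Y)$, and $\tw=w$ for $w\in N_\bbQ$.

Over $\bbK$, put $\tN=N\oplus\bbZ$, $\tM=M\oplus\bbZ$, $\tw=(w,1)$ and $\chi^{(m,h)}=t^h\chi^m$. The last coordinate on $\tN$ is called the \emph{height}. The set $\cT(Y)$ is the closed cone over $\trop(Y)\times\{1\}$, and $X(\Delta)$ is the toric scheme over $R$ of a fan $\Delta$ \cite[\S\S5--6]{LQ09}. After taking a root of $t$ we may, and always do, assume that the primitive generator $v_\rho$ of every ray $\rho$ has height $0$ or $1$. Rays of height $1$ are called \emph{vertical}. Over $k$ no ray is vertical.

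For a cone $\sigma$ let $\tN_\sigma=\tN\cap\operatorname{span}\sigma$ and $N_\sigma=N\cap\tN_\sigma$. Let $T_\sigma\subset T_k$ be the subtorus with lattice $N_\sigma$, and $\sigma^\perp\subset\tM$ the annihilator of $\sigma$. We call $\sigma$ \emph{relevant} if its relative interior contains some $\tw$. Over $k$ all cones are relevant. Over $\bbK$ a cone is relevant if and only if it has a vertical ray $\rho$, and then $\tN_\sigma=N_\sigma\oplus\bbZ v_\rho$. In both cases the orbit of a relevant cone is $O_\sigma=T_k/T_\sigma$, and $\sigma^\perp$ maps isomorphically onto its character lattice.

\subsection{Initial Degenerations and Sch\"on Fans}
The initial degeneration $\ini_wY\subset T_k$ is the special fibre of the closure of $t^{-w}Y$ in $T_R$. We use the following standard facts \cite[Chapters 2 and 3]{MS15}. There are finitely many initial degenerations. The points of $\ini_wY$ are the reductions of the points $t^{-w}y$ with $y\in Y(\bbK)$ and $\val y=w$. For small $\varepsilon>0$ we have $\ini_u(\ini_wY)=\ini_{w+\varepsilon u}Y$. If $Y$ is defined over $k$, then $\ini_uY$ is invariant under the one-parameter subgroup in the direction $u$.

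\begin{Theorem}[{\cite[Lemma 3.6, Proposition 3.9]{HK12}}]\label{HK}
The variety $Y$ is sch\"on in $T$ if and only if all $\ini_wY$ are smooth. If $\Delta$ is a sch\"on fan and $\tw$ lies in the relative interior of $\sigma\in\Delta$, then $\ini_wY$ is the preimage $Y_\sigma$ of $\oY\cap O_\sigma$ under $T_k\to O_\sigma$.
\end{Theorem}

A sch\"on fan is supported on $\cT(Y)$, and its refinements are sch\"on (\cite{Tev07}, \cite[Propositions 6.5 and 6.7]{LQ09}). A fan is \emph{strictly simplicial} if each cone is generated by part of a basis of the lattice.

\begin{Lemma}\label{goodfan}
A sch\"on variety has a strictly simplicial sch\"on fan $\Delta$ for which there are numbers $\psi_\rho\in\bbQ$ and elements $m_\tau\in\tM_\bbQ$, $\tau\in\Delta$, with
$$\langle m_\tau,v_\rho\rangle=\psi_\rho\ \text{ if }\rho\subset\tau,\qquad \langle m_\tau,v_\rho\rangle>\psi_\rho\ \text{ for all other rays }\rho .$$
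\end{Lemma}

\begin{proof}
Cut by hyperplanes and take a projective toric resolution. This refines a sch\"on fan to a subfan of the strictly simplicial normal fan of a polytope. Let $\psi$ be the support function of the polytope, $\psi_\rho=\psi(v_\rho)$, and $m_\tau$ a relative interior point of the face dual to $\tau$. Over $k$ we are done.

Over $\bbK$ we must also arrange that the heights are $0$ or $1$. By \cite[Chapter III, Theorem 4.1]{KKMS73}, after taking a root of $t$, the cones spanned by rays of positive height have a strictly simplicial projective subdivision with generators of height $1$. Joining it with the faces of height $0$ gives a strictly simplicial refinement of the whole fan, as in \cite[Proposition 2.3]{HK12}. Let $\psi'$ be a function, concave on each old cone, which defines this refinement. Given a new cone $\tau'$, let $\tau$ be the smallest old cone containing it. Choose a linear function $m'$ with $m'\geq\psi'$ on $\tau$ and equality exactly on $\tau'$. Then $\Lambda\psi+\psi'$ and $\Lambda m_\tau+m'$ have the required property for $\Lambda\gg0$.
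\end{proof}

\subsection{Graphs and Projections}
Let $Y\subset T$ be sch\"on, let $A_1,\dots,A_r\subset\tM$ be nonempty finite sets, and let $f_j=\sum_{m\in A_j}c_{j,m}\chi^m$ with $c_{j,m}\in k$. Let $\varphi_j(w)$ be the minimum of $\langle m,\tw\rangle$ on $A_j$, and $A_j^w$ the subset where it is attained. This subset injects into $M$, and $\ini_wf_j$ is the corresponding combination of characters. We embed
$$U=Y\setminus\{f_1\cdots f_r=0\}$$
in $T\times\bbG_m^r$ as the graph of $(f_1,\dots,f_r)$.

\begin{Lemma}\label{graph}
For general coefficients, $U$ is sch\"on in $T\times\bbG_m^r$ and $\trop(U)$ does not depend on the coefficients. If $(w,s)\in\trop(U)$ and $J=\{j: s_j>\varphi_j(w)\}$, then $\ini_{(w,s)}U$ is the subscheme of $\ini_wY\times\bbG_m^r$ given by
\begin{equation}\label{eqin}
\ini_wf_j(x)=0\quad(j\in J),\qquad \ini_wf_j(x)=z_j\quad(j\notin J).
\end{equation}
\end{Lemma}

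\begin{proof}
Only finitely many data $(\ini_wY,(A_j^w)_j,J)$ occur. By Bertini's theorem for base point free systems, for general coefficients each scheme $\ini_wY\cap\{\ini_wf_j=0,\ j\in J\}$ is empty or smooth of pure codimension $|J|$. Which of the two holds is a constructible condition, so it is the same for all general coefficients.

If $(w,s)\in\trop(U)$, then $s_j\geq\varphi_j(w)$ for all $j$. Conversely assume these inequalities, and let $\cY$ be the closure of $t^{-w}Y$ in $T_R$, which is smooth over $R$. The equations
$$t^{s_j-\varphi_j(w)}z_j=t^{-\varphi_j(w)}f_j(t^wx),\qquad j=1,\dots,r,$$
define a subscheme of $\cY\times\bbG_m^r$ with generic fibre $t^{-(w,s)}U$ and special fibre \eqref{eqin}. The latter is empty or smooth of pure codimension $r$, so the equations form a regular sequence on the special fibre. Hence the subscheme is flat over $R$, and is the closure of its generic fibre. Now apply Theorem \ref{HK}.
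\end{proof}

\begin{Lemma}\label{proj}
Let $U\subset T\times T'$ be sch\"on, and let $\pi$ denote the projection to $T'$ as well as the induced map of lattices, extended over $\bbK$ by the identity on heights. Suppose that $\pi$ is injective on $\cT(U)$, and is injective and unramified on each initial degeneration of $U$. Then $\pi$ embeds $U$ as a sch\"on subvariety of $T'$.
\end{Lemma}

\begin{proof}
Let $\Delta$ be a sch\"on fan for $U$. If $\sigma$ is relevant, $U_\sigma$ is nonempty and $T_\sigma$-invariant, so $\pi$ is injective on $T_\sigma$. Thus $\pi$ maps $N_\sigma$, and hence $\tN_\sigma$, isomorphically onto a saturated sublattice. Every cone is a face of a relevant one, so this holds for all cones. Since $\pi$ is injective on $|\Delta|$, the cones $\pi(\sigma)$ form a fan $\Delta'$, and $X(\Delta)\to X(\Delta')$ is a principal $T$-bundle.

The map $\oU\to X(\Delta')$ is proper, and the closed points of its image lie in orbits of relevant cones. Over such an orbit it is the map $U_\sigma/T_\sigma\to T'_k/\pi(T_\sigma)$, which is injective and unramified. So $\oU\to X(\Delta')$ is a closed embedding. The structure map $T'\times\oU\to X(\Delta')$ pulls back along the principal bundle to the structure map $T\times T'\times\oU\to X(\Delta)$. It is therefore smooth and surjective.
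\end{proof}

\section{Choice of the Exponents}

In this section $Y\subset T$ is sch\"on of dimension $n$, the fan $\Delta$ is as in Lemma \ref{goodfan}, and $r=2n+1$. For $w\in\trop(Y)$ we write $\sigma$ for the cone containing $\tw$ in its relative interior, and $e=\dim T_\sigma\leq n$. Thus $\sigma$ has $e$ rays over $k$, and $e+1$ rays over $\bbK$.

\begin{Proposition}\label{exponents}
There are finite sets $A_1,\dots,A_r\subset\tM$ such that the following hold for every $w\in\trop(Y)$.
\begin{enumerate}
\item For $j>2e$, the set $A_j^w$ lies in a coset $m_j+\sigma^\perp$, and contains $m_j$ and $m_j+b$ for all $b$ in a basis of $\sigma^\perp$.
\item There is a subset $L\subset\{1,\dots,2e\}$ such that $A_i^w$ is a single element $m_i$ for each $i\in L$, and the restrictions of these $m_i$ span $\Hom(N_\sigma,\bbQ)$.
\item For each $j>2e$, the restrictions of the $m_i$, $i\in L\cup\{j\}$, generate $\Hom(N_\sigma,\bbZ)$.
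\end{enumerate}
Moreover, for $U$ as in Lemma \ref{graph}, the projection $T\times\bbG_m^r\to\bbG_m^r$ induces an injective map on $\cT(U)$.
\end{Proposition}

We first construct sets which work modulo a given integer. The remaining primes are then handled by translating these sets.

\begin{Lemma}\label{modP}
There is a constant $c\geq2$ with the following property. For every $P\geq1$ there are finite sets $A_1,\dots,A_r\subset\tM$ such that, for every $w\in\trop(Y)$, condition \textup{(1)} holds, as does
\begin{enumerate}
\item[(2$'$)] there is $L\subset\{1,\dots,2e\}$ with $|L|\geq e$ such that $A_i^w=\{m_i\}$ for $i\in L$, and these $m_i$ generate $\Hom(N_\sigma,\bbZ/P)$.
\end{enumerate}
As $w$ and $j>2e$ vary, at most $c$ different data $(\sigma,(m_i)_{i\in L\cup\{j\}})$ occur.
\end{Lemma}

\begin{proof}
\emph{Step 1: types.} Number the rays $\rho_1,\dots,\rho_\nu$ of $\Delta$ with the vertical rays first. A \emph{type} is a function $a$ from the set of rays to $\{0,1,2\}$ whose support is the set of rays of a cone $\tau(a)\in\Delta$. If $a$ takes the value $1$, let $\rho(a)$ be the first ray where it does so. Let $|a|$ be the sum of the values of $a$, and $|a|_v$ the sum over the vertical rays. Call $a$ \emph{allowed} if $|a|_v\neq1$, and then put
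$$\deg a=|a|\ \text{ if }|a|_v=0,\qquad \deg a=|a|-1\ \text{ if }|a|_v\geq2.$$
If $a\leq a'$ are distinct allowed types, then $\deg a<\deg a'$.

\emph{Step 2: the sets $A_j$.} Rescale the $\psi_\rho$ and $m_\tau$, and choose $\kappa\geq3$, so that
$$2\leq\langle m_\tau,v_\rho\rangle-\psi_\rho\leq\kappa-1\qquad\text{whenever }\rho\not\subset\tau.$$
For each ray $\rho$ of a cone $\tau$, choose $\lambda_{\tau,\rho}\in\tM$ with value $1$ on $v_\rho$ and $0$ on the other rays of $\tau$. Put $\varepsilon_{\rho_i}=B^{-2^i\nu}$, where $B>\kappa\nu$ is so large that
$$2\sum_{\rho\subset\tau}\varepsilon_\rho\,|\langle\lambda_{\tau,\rho},v_{\rho'}\rangle|<1$$
for all cones $\tau$ and all rays $\rho'$. For a type $a$ set
$$l_a=m_{\tau(a)}+2\sum_{a(\rho)=1}\varepsilon_\rho\lambda_{\tau(a),\rho},$$
and let $\theta_a(\rho)$ be $1$, $\varepsilon_\rho$ or $0$ according as $a(\rho)$ is $0$, $1$ or $2$. None of this depends on $P$.

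Let $Q$ be a large integer such that $Ql_a\in P\tM$ for all $a$. If $a$ takes the value $1$, attach to it the single element $Ql_a+\lambda_{\tau(a),\rho(a)}$. Otherwise attach to it $Ql_a$ and the elements $Ql_a+b$, with $b$ in a fixed basis of $\tau(a)^\perp$. For $Q$ large, every $m$ attached to $a$ satisfies
\begin{equation}\label{deficit}
Q\,\theta_a(\rho)\leq\langle m,v_\rho\rangle-Q\psi_\rho\leq\kappa Q\,\theta_a(\rho)\qquad\text{for all rays }\rho.
\end{equation}
Indeed, the middle term is $0$ if $a(\rho)=2$. Otherwise $\langle l_a,v_\rho\rangle-\psi_\rho$ lies strictly between $\theta_a(\rho)$ and $\kappa\theta_a(\rho)$, while $m-Ql_a$ is independent of $Q$. We define $A_j$ to be the set of all elements attached to allowed types of degree at most $j$.

Fix $w$ and write $\tw=\sum_{\rho\subset\sigma}x_\rho v_\rho$ with all $x_\rho>0$. Then $A_j^w$ is the set of elements of $A_j$ of least \emph{cost}, where the cost of $m$ is $Q^{-1}\langle m,\tw\rangle-\sum x_\rho\psi_\rho$. By \eqref{deficit}, the cost of an element attached to $a$ lies between $c_a$ and $\kappa c_a$, where
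$$c_a=\sum_{\rho\subset\sigma}\theta_a(\rho)x_\rho .$$

\emph{Step 3: condition \textup{(1)}.} The type equal to $2$ on the rays of $\sigma$ and $0$ elsewhere is allowed. Its degree is $2e$ over $k$ and $2e+1$ over $\bbK$, and its elements have cost $0$. So for $j>2e$ the set $A_j^w$ consists of the elements of $A_j$ of cost $0$. By \eqref{deficit} they lie in $Qm_\sigma+\sigma^\perp$. This proves (1) with $m_j=Qm_\sigma$.

\emph{Step 4: the monomials.} To each ray $\rho$ of $\sigma$ associate the real interval $I_\rho=[\varepsilon_\rho x_\rho,x_\rho]$. A \emph{gap} is an open interval between two consecutive points of the set of all their endpoints. There are fewer than $2\nu$ gaps. On the scale $\log_B$, the length $2^i\nu$ of $I_{\rho_i}$ exceeds the total length of the intervals of earlier rays by at least $2\nu$. Hence for each ray $\rho$ of $\sigma$ we can choose a gap $(\alpha,\beta)\subset I_\rho$ which meets no interval of an earlier ray and has $\beta\geq B\alpha$.

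Define a type $a=a_\rho$, supported on $\sigma$, by letting $a(\rho')$ be the number of endpoints of $I_{\rho'}$ which are at least $\beta$. Then $a(\rho')=1$ exactly when the gap lies in $I_{\rho'}$, so $\rho(a)=\rho$. The types $a_\rho$ are therefore distinct. They are totally ordered, a lower gap giving a larger type.

Each nonzero term of $c_a$ is an endpoint not exceeding $\alpha$, so $c_a\leq\nu\alpha$. If a type $a'$ has $a'(\rho')<a(\rho')$ for some $\rho'$, then $\theta_{a'}(\rho')x_{\rho'}$ is an endpoint which is at least $\beta$, and so
$$c_{a'}\geq B\alpha>\kappa c_a.$$
Suppose that $a$ is allowed and let $i=\deg a$. By Step 1 the last inequality applies to every other allowed type of degree at most $i$. Thus
$$A_i^w=\{m_i\},\qquad m_i\equiv\lambda_{\tau(a),\rho}\pmod P .$$
Moreover $1\leq i\leq 2e$, because $a$ lies strictly between the zero type and the type of Step 3. Let $L$ be the set of degrees of the allowed $a_\rho$. These degrees are distinct.

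\emph{Step 5: generation.} If $a_\rho$ is not allowed, it has the value $1$ on one vertical ray and $0$ on the others. That ray is $\rho$, because vertical rays come first. Since the cones $\tau(a_\rho)$ are nested, this happens for at most one $\rho$, and it never happens over $k$. Hence $|L|\geq e$.

Put $\lambda_\rho=\lambda_{\tau(a_\rho),\rho}$ if $a_\rho$ is allowed, and let $\lambda_\rho$ be the height function otherwise. In both cases $\lambda_\rho$ is $1$ on $v_\rho$ and $0$ on the other rays of $\tau(a_\rho)$. These include all $\rho'$ with $a_{\rho'}<a_\rho$. So the matrix $\langle\lambda_\rho,v_{\rho'}\rangle$ is unitriangular, and the $\lambda_\rho$ form a basis of $\Hom(\tN_\sigma,\bbZ)$. The sublattice $N_\sigma$ is a direct summand on which the height vanishes. This proves (2$'$).

Finally, each datum is determined by $\sigma$, the types $a_\rho$ and $j$. The number of possibilities for these is bounded independently of $P$.
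\end{proof}

\begin{Lemma}\label{sieve}
Let $P$ be the product of the primes $p\leq c$. Suppose given at most $c$ data, each consisting of a saturated sublattice $N'\subset N$, a set $I\subset\{1,\dots,r\}$ with $|I|>\operatorname{rank}N'$, and elements $m_i$, $i\in I$, of $\Hom(N',\bbZ)$ which generate it modulo $P$. Consider the tuples $(\mu_1,\dots,\mu_r)\in(PM)^r$ such that, for every datum, the $m_i+\mu_i|_{N'}$ generate $\Hom(N',\bbZ)$. They form a Zariski dense subset of $M_\bbQ^r$.
\end{Lemma}

\begin{proof}
We choose $\mu_1,\mu_2,\dots$ in turn. For a datum of rank $e$, let $s$ be the number of indices of $I$ treated so far. We maintain the condition that the corresponding $s$ elements $m_i+\mu_i|_{N'}$ have rank $\min(s,e)$ over $\bbQ$, and rank at least $\min(s-1,e)$ modulo every prime $p>c$.

Before choosing $\mu_j$, call a prime $p>c$ \emph{bad} if for some datum the rank modulo $p$ is less than the rank over $\bbQ$. There are finitely many bad primes. Modulo each of them we choose $\mu_j$ so as to raise the rank for every datum with $j\in I$ whose rank is not yet full. This excludes at most $c$ proper affine subspaces of $M/pM$, so it is possible. These congruences and $\mu_j\in PM$ confine $\mu_j$ to a coset of a sublattice of finite index. Raising the ranks over $\bbQ$ excludes finitely many proper affine subspaces. A Zariski dense set of choices remains. Each of them preserves our condition, since a prime which is not bad requires no increase.

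At the end $s>e$, so the rank is full modulo every $p>c$. Modulo the primes $p\leq c$ nothing has changed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exponents}]
Take $c$ from Lemma \ref{modP}, let $P$ be the product of the primes $p\leq c$, and take the corresponding sets $A_j$. Replace $A_j$ by $A_j+\mu_j$, with $\mu=(\mu_j)$ given by Lemma \ref{sieve} for the data $(N_\sigma,L\cup\{j\},(m_i))$. Then (1) and (2$'$) persist and (3) holds. As $P\geq2$, condition (2$'$) implies (2).

Let $U_0$ be the graph associated with the untranslated sets. Then $\trop(U)$ is the image of $\trop(U_0)$ under $(w,s)\mapsto(w,s+\mu(w))$. For the last assertion we therefore need that no two distinct points of $\cT(U_0)$ differ by an element of the graph of $-\mu$, which is a subspace of codimension $r$ in $N_\bbQ\oplus\bbQ^r$. Over $k$, the differences of points of $\cT(U_0)$ lie in finitely many subspaces of dimension at most $2n$. Over $\bbK$, two maximal cones span a space of dimension at most $2n+2$, whose part of height $0$ has dimension at most $2n+1$. Since $r=2n+1$, the graph of $-\mu$ meets all these subspaces trivially for $\mu$ in a nonempty Zariski open set. By Lemma \ref{sieve} we can take $\mu$ in this set.
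\end{proof}

\section{Embeddings into a Torus of Dimension $2n+1$}

It remains to choose the coefficients. We keep the notation of section 3 and take the sets $A_j$ of Proposition \ref{exponents}.

\begin{Proposition}\label{embed}
For general coefficients and every $w\in\trop(Y)$, the map
$$g=(g_1,\dots,g_r)=(\ini_wf_1,\dots,\ini_wf_r):\ini_wY\to\bbA^r$$
is injective and unramified.
\end{Proposition}

\begin{proof}
There are finitely many cases, so we may fix $w$. The quotient $Y_\sigma/T_\sigma$ has dimension $n-e$, and there are $2(n-e)+1$ indices $j>2e$. By (1), each such $g_j$ is an eigenfunction for $T_\sigma$. Let $h:T_k\to\bbG_m^L$ be given by the characters $m_i$, $i\in L$. Up to constants these are components of $g$. By (2), $\ker h\cap T_\sigma$ is finite.

Consider the pairs $(x,x')\in Y_\sigma\times Y_\sigma$ with $h(x)=h(x')$ and $x'\notin T_\sigma x$. Their quotient by the diagonal action of $T_\sigma$ is quasi-finite over $(Y_\sigma/T_\sigma)^2$, so it has dimension at most $2(n-e)$. For $j>2e$, the equation $g_j(x)=g_j(x')$ is a linear condition on the coefficients of $f_j$ which depends only on the orbit of the pair. It is nontrivial: otherwise $\chi^{m_j}$ and all the $\chi^{m_j+b}$ would agree at $x$ and $x'$, forcing $x'\in T_\sigma x$. Each orbit thus imposes $2(n-e)+1$ independent conditions. So for general coefficients $g(x)=g(x')$ implies $x'=\zeta x$ with $\zeta\in T_\sigma$.

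By the same kind of count on $Y_\sigma/T_\sigma$, the $g_j$ with $j>2e$ have no common zero on $Y_\sigma$. If $g(x)=g(\zeta x)$, choose $j>2e$ with $g_j(x)\neq0$. Then the characters $m_i$, $i\in L\cup\{j\}$, are trivial on $\zeta$, and $\zeta=1$ by (3). Hence $g$ is injective.

Finally, a tangent line to $Y_\sigma$ killed by $dh$ is not tangent to a $T_\sigma$-orbit. Modulo $T_\sigma$, such lines therefore form a family of dimension less than $2(n-e)$. By (1), the vanishing of $dg_j$ on such a line is a nontrivial linear condition for each $j>2e$. So $g$ is unramified for general coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{LQ} we may start with a variety $Y$ which is sch\"on in a torus $T$, and over $k$ we may take $T$ to be its intrinsic torus. Choose the $A_j$ by Proposition \ref{exponents} and take general coefficients. By Lemma \ref{graph}, the open subvariety $U\subset Y$ is sch\"on in $T\times\bbG_m^r$. The projection $\pi$ to $\bbG_m^r$ is injective on $\cT(U)$. On $\ini_{(w,s)}U$, equations \eqref{eqin} express $g(x)$ as a function of $z$. So by Proposition \ref{embed}, $\pi$ is injective and unramified there. By Lemma \ref{proj}, $(f_1,\dots,f_r)$ embeds $U$ as a sch\"on subvariety of $\bbG_m^{2n+1}$.

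Now let the ground field be $k$, and let $n\geq2$. By (1) for $w=0$, the monomials of each $A_j$ embed $Y$ in a projective space. By Bertini's theorem the divisors of $f_1,\dots,f_r$ on the smooth variety $Y$ are distinct prime divisors. Every unit on $U$ is then uniquely a unit on $Y$ times a monomial in the $f_j$. Thus $T\times\bbG_m^r$ is the intrinsic torus of $U$, and the injectivity of $\pi$ on $\cT(U)$ says that the embedding is tropically intrinsic.
\end{proof}

\section{The Lower Bound in the Constant Coefficient Case}

This section is devoted to Theorem \ref{lowerk}. Let $U\subset C^n$ be dense, open and sch\"on in $T$. Let $\oU$ be its closure for a strictly simplicial sch\"on fan. Since the structure map is smooth, $\oU$ is smooth with normal crossing boundary, and the forms $\dlog\chi^m$ generate its logarithmic cotangent bundle.

\begin{Lemma}\label{2n}
We have $\dim T\geq2n$.
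\end{Lemma}

\begin{proof}
The total space of the logarithmic tangent bundle is closed in $\oU\times(N\otimes k)$, hence proper over the vector space $N\otimes k$. Its ring of regular functions therefore has transcendence degree at most $\dim T$. This ring contains the $2n$ algebraically independent elements $dx_i/x_i$ and $dx_i/(x_i-1)$.
\end{proof}

From now on suppose that $\dim T=2n$ and that the embedding is tropically intrinsic. Tropicalizations are rational polyhedral sets, so injectivity also holds on their real points. Hence:
\begin{itemize}
\item[$(*)$] two real valuations of $k(U)$, trivial on $k$, which agree on the characters of $T$ agree on all units of $U$.
\end{itemize}
Write $L=k(U\times U)=k(x_1,y_1,\dots,x_n,y_n)$. Let $z_1,\dots,z_{2n}$ be coordinates on $T$, viewed in $L$ through the map $U\times U\to T$, $(x,y)\mapsto xy^{-1}$. Let $\mu_3=\{1,\zeta,\zeta^2\}$ be the cube roots of unity.

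Let $\Lambda$ be the union of three half-lines, indexed by $\mu_3$ and glued at the origin. Let $\Xi\subset\Lambda\times\Lambda$ be the set of pairs not lying on a common open half-line. It is the cone over a hexagon, and we identify it with $\bbR^2$ in such a way that exchanging the factors becomes multiplication by $-1$. A point $\xi\in\Xi^n$ assigns nonnegative weights to variables $x_i-p_i$ and $y_i-q_i$, where $p_i\neq q_i$ lie in $\mu_3$. Let $v_\xi$ be the monomial valuation of $L$ with these weights, and put
$$g(\xi)=(v_\xi(z_1),\dots,v_\xi(z_{2n})).$$

\begin{Lemma}\label{odd}
If the coordinates of $u\in\bbR^{2n}$ are linearly independent over $\bbQ$, then $g^{-1}(u)$ has an odd number of elements. In particular the $z_i$ are algebraically independent, and $L$ is a finite extension of $k(T)$.
\end{Lemma}

\begin{proof}
The map $g:\Xi^n=\bbR^{2n}\to\bbR^{2n}$ is continuous, positively homogeneous, odd, and piecewise linear in the weights with integer coefficients. If $g(\xi)=0$, then $(*)$ gives $v_\xi(x_i-p)=v_\xi(y_i-p)$ for all $i$ and all $p\in\mu_3$, so $\xi=0$. Thus $g$ induces an odd map of spheres. It has odd degree by Borsuk's theorem \cite[Proposition 2B.6]{Hat02}. The point $u$ lies in no proper rational subspace, so it is a regular value, and the first claim follows. The second follows because some valuation takes independent values on the $z_i$.
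\end{proof}

Define two logarithmic forms on $C\times C$ by
\begin{align*}
\eta&=\sum_{p\in\mu_3}\bigl(\dlog(x-p)\wedge\dlog(y-\zeta p)-\dlog(x-\zeta p)\wedge\dlog(y-p)\bigr),\\
\eta'&=\dlog x^3\wedge\dlog(y^3-1)-\dlog(x^3-1)\wedge\dlog y^3 .
\end{align*}
Both are antisymmetric tensors of logarithmic $1$-forms. So, as sections of the log canonical bundle of $\bbP^1\times\bbP^1\supset C\times C$, they vanish on the whole diagonal. Expanding them gives
\begin{equation}\label{eta}
\eta=\frac{3(\zeta^2-\zeta)(x-y)\,dx\wedge dy}{(x^3-1)(y^3-1)},\qquad
\eta'=\frac{9(x^3-y^3)\,dx\wedge dy}{xy(x^3-1)(y^3-1)} .
\end{equation}
Let $\Omega_0=\bigwedge_{i=1}^n\eta(x_i,y_i)$, and let $\Omega_1$ be the same product with first factor $\eta'(x_1,y_1)$. Put $\omega=\bigwedge_i\dlog z_i$ and $F_j=\Omega_j/\omega\in L$. We write $\Tr$ for the trace from $L$ to $k(T)$. For a divisorial valuation $v$ with value group $\bbZ$ and a form $\Omega$ of top degree, let $o_v(\Omega)$ be one plus the order of $\Omega$ along the divisor.

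\begin{Lemma}\label{trace}
The traces $\Tr F_0$ and $\Tr F_1$ are integers, and $\Tr F_0$ is odd.
\end{Lemma}

\begin{proof}
We first show that they are constant. Let $D$ be a prime divisor on a complete toric variety of $T$. Let $v$ be a divisorial valuation of $L$ over $D$, with ramification index $e$. Then $o_v(\omega)=e\,o_D(\omega)$, and $o_v(\Omega_j)\geq0$ because $\Omega_j$ is logarithmic. If $D$ is a toric divisor, then $o_v(\omega)=0$ and $v(F_j)\geq0$. So $\Tr F_j$ is regular along $D$.

If $D$ meets $T$, then $o_v(\omega)=e$ and $v(z_i)=0$ for all $i$. By $(*)$ we have $v(x_i-p)=v(y_i-p)$ for all $p\in\mu_3\cup\{0\}$. So the centre of $v$ on $(\bbP^1\times\bbP^1)^n$ either meets $C^{2n}$, or lies in $\{x_i=y_i=p\}$ for some $i$ and some $p\in\bbP^1\setminus C$. In the first case $\Omega_j$ is regular at the centre. In the second it vanishes there as a logarithmic form. In both cases $o_v(\Omega_j)>0$, that is, $v(F_j)>-e$. Hence $\ord_D\Tr F_j>-1$. Thus $\Tr F_j$ has no poles and is constant.

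To compute the constant, fix $u$ as in Lemma \ref{odd}. Consider the field of Hahn series in the monomials $z^m$, $m\in\bbQ^{2n}$, ordered by $\langle m,u\rangle$. It is algebraically closed and contains $k(T)$, and the derivations $z_i\partial/\partial z_i$ act on it termwise. The trace is the sum over the $k(T)$-embeddings of $L$ into this field. Each embedding induces a valuation $v$ of $L$ with $v(z_i)=u_i$. As the residue field is algebraically closed of characteristic $0$, each extension $v$ of the valuation of $k(T)$ arises from exactly $e_v=[v(L^*):v(k(T)^*)]$ embeddings.

For $a_1,\dots,a_{2n}\in L^*$, the constant term of the series $(\bigwedge_i\dlog a_i)/\omega$ is the determinant of the leading exponents of the $a_i$. Multiplied by $e_v$, it becomes the integer
$$v(a_1)\wedge\dots\wedge v(a_{2n})\in\textstyle\bigwedge^{2n}v(L^*)\cong\bbZ,$$
where $u_1,\dots,u_{2n}$ fix the orientation. Hence $\Tr F_j\in\bbZ$.

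The contribution of $v$ to $\Tr F_0$ is $\gamma_1\wedge\dots\wedge\gamma_n$, where
$$\gamma_i=\sum_{p\in\mu_3}\bigl(v(x_i-p)\wedge v(y_i-\zeta p)-v(x_i-\zeta p)\wedge v(y_i-p)\bigr).$$
The three values $v(x_i-p)$ are equal unless one is positive and the others are $0$, and likewise for $y_i$. So $\gamma_i=0$ unless $v(x_i-p_i)>0$ and $v(y_i-q_i)>0$ for some $p_i\neq q_i$, and then $\gamma_i=\pm v(x_i-p_i)\wedge v(y_i-q_i)$. The contribution is therefore nonzero exactly when this holds for all $i$ and these $2n$ values are independent over $\bbQ$. That is the case if and only if $v=v_\xi$ with $g(\xi)=u$. The $2n$ values then form a basis of $v(L^*)$, so the contribution is $\pm1$. By Lemma \ref{odd}, $\Tr F_0$ is odd.
\end{proof}

\begin{Lemma}\label{vanish}
If a regular $2n$-form $\Omega$ on $U\times U$ vanishes to order at least $n+1$ along the diagonal, then $\Tr(\Omega/\omega)$ has positive order at the point $1\in T$.
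\end{Lemma}

\begin{proof}
Let $W=\{(z,y)\in T\times\oU: zy\in\oU\}$ be the preimage of $\oU$ under the structure map. It is smooth over $\oU$. So it is smooth, and the preimage of $U$, which is $U\times U$, is dense in it. The projection $W\to T$ is proper, and its scheme-theoretic fibre over $1$ is $\oU$, the closure of the diagonal.

Blow up this fibre in $W$ and the point $1$ in $T$. We get a proper generically finite morphism under which the exceptional divisor pulls back to the reduced and irreducible exceptional divisor $E$. Thus $\ord_E$ is the only extension to $L$ of the order of vanishing at $1$, and it is unramified. Hence $o_E(\omega)=2n$. The diagonal has codimension $n$, so $o_E(\Omega)\geq n+(n+1)$. Therefore $\Omega/\omega$, and with it its trace, has positive valuation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lowerk}]
In view of Lemma \ref{2n} we only have to contradict the assumption made after it. By \eqref{eta}, the function $\eta'/\eta$ is regular on $C\times C$, and on the diagonal it equals the constant $c=9/(\zeta^2-\zeta)$. So $\eta'-c\eta$ vanishes to order at least $2$ on the diagonal, and Lemma \ref{vanish} applies to $\Omega_1-c\,\Omega_0$. The traces being constant, we get $\Tr F_1=c\Tr F_0$. By Lemma \ref{trace}, $c$ is rational. But $c^2=-27$.
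\end{proof}

\section{The Lower Bound in the Non-constant Coefficient Case}

We turn to Theorem \ref{lowerK}. In this section tropicalizations are taken with their real points. A variety which is sch\"on in a subtorus is sch\"on in the whole torus. So we suppose that $V$ is birational to a sch\"on subvariety $U\subset T=\bbG_m^{2n}$, and we fix a sch\"on fan $\Delta$ for $U$.

Let $F$ be the $n$-skeleton of the simplex with $2n+3$ vertices, that is, the set of $a\in\bbR_{\geq0}^{2n+3}$ with coordinate sum $1$ and at most $n+1$ nonzero coordinates. Let $\tF\subset F\times F$ be the compact set of pairs with disjoint supports. A map on $\tF$ is \emph{odd} if it changes sign when the factors are exchanged. We need the van Kampen--Flores theorem in the following form (see \cite[Chapter 5]{Mat03}).

\begin{Lemma}\label{vK}
Every continuous odd map $g:\tF\to\bbR^{2n}$ has a zero.
\end{Lemma}

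\begin{proof}
The vectors $x\in\bbR^{2n+3}$ with median $0$ and $\ell^1$-norm $|x|=1$ form a sphere of dimension $2n+1$ with antipodal map $x\mapsto-x$. The positive and negative parts $x^\pm$ each have at most $n+1$ nonzero coordinates. Apply the Borsuk--Ulam theorem to
$$x\mapsto\bigl(|x^+|-|x^-|,\ |x^+|\,|x^-|\,g(x^+/|x^+|,x^-/|x^-|)\bigr)\in\bbR^{2n+1}.\qedhere$$
\end{proof}

Let $\Gamma$ be the parameterizing complex of Helm and Katz \cite[\S4]{HK12}. Its cells are the pairs $c=(\sigma,S)$, where $\sigma\in\Delta$ is relevant and $S$ is a component of $\oU\cap O_\sigma$. The cell $c$ is a copy of the slice of $\sigma$ at height $1$, and $c\leq(\sigma_1,S_1)$ if $S_1\subset\overline S$. For fixed $\sigma$ the closures $\overline S$ are disjoint, because the structure map is smooth and orbit closures are normal. Let $Z_c\subset T_k$ be the preimage of $S$, a component of $U_\sigma$.

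Let $w\in N_\bbQ$ lie under the interior of $c$, and let $u\in N_\bbQ$. We have $\ini_u(U_\sigma)=\ini_{w+\varepsilon u}U$, and the points of $\ini_uZ_c$ map into $\overline S$. Therefore
\begin{equation}\label{star}
\ini_uZ_c=\bigcup Z_{c_1},
\end{equation}
the union being over the cells $c_1\geq c$ whose interior lies over $w+\varepsilon u$ for small $\varepsilon>0$.

Let $\cV\subset\bbP^{n+1}_R$ be defined by the equation of $V$. Away from $G=0$ it is strictly semistable, with dual complex $F$. So each $a\in F$ gives a monomial valuation $v_a$ of $\bbK(V)$ with $v_a(\ell_i/\ell_j)=a_i-a_j$. For each nonzero $f$, the function $a\mapsto v_a(f)$ is continuous and rationally piecewise affine (\cite[\S5]{Ber99}, \cite[\S3]{MN15}). Let $w(a)\in\trop(U)$ be the restriction of $v_a$ to $M$. The centre of $v_a$ on $\oU$ lies in a component $S$ of some $\oU\cap O_\sigma$. Let $\iota(a)$ be the point over $w(a)$ in the interior of the cell $(\sigma,S)$.

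\begin{Lemma}\label{iota}
The map $\iota:F\to\Gamma$ is continuous and injective.
\end{Lemma}

\begin{proof}
The valuations with centre in a given closed subset of the special fibre form an open set. So the preimage of the open star of each cell is open. Together with the continuity of $w$, this shows that $\iota$ is continuous.

For injectivity we use the weight function of Musta\c{t}\u{a} and Nicaise \cite[\S4]{MN15}. Let $a$ be rational, and take a root of $t$ so that $w(a)\in N$. The relative canonical sheaf of $\cV$ is $\mathcal O(n+1)$. Choose a global section $\omega$ which generates it at the centre of $v_a$. For a divisorial valuation $v$ with $v(t)=1$ put
$$\wt(v)=A_{(\cX,\cX_k)}(v)+v(\operatorname{div}_{\cX}\omega).$$
Here $\cX$ is any normal Gorenstein birational model over $R$ on which $v$ has a centre, and $A$ is the log discrepancy. The sum does not depend on $\cX$.

\'Etale locally along its special fibre, $\cV$ is smooth over $x_1\cdots x_j=t^d$ or $x_1\cdots x_j=t^dy$. These are toric, and the special fibre is a reduced toric divisor. So $(\cV,\cV_k)$ is log canonical and $\wt\geq0$. Also $\wt(v_a)=0$, since $v_a$ is a toric valuation in a chart of the first kind.

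Let $\cU$ be the closure of $t^{-w(a)}U$ in $T_R$, which is smooth over $R$. The centre of $v_a$ on $\cU$ lies in $Z=Z_c$, where $c$ is the cell of $\iota(a)$. The form $\omega$ is regular on $U$, because $U$ is smooth and $V$ is smooth and proper. Computing on $\cU$ we get
$$0=\wt(v_a)\geq A_{(\cU,Z)}(v_a)+\wt(\ord_Z)\geq A_{(\cU,Z)}(v_a).$$
As $Z$ is a regular divisor in a regular scheme, this forces $v_a=\ord_Z$. Hence $\iota$ is injective on rational points.

Subdivide $F$ into rational cells on which $w$ is affine and whose interiors map into interiors of cells of $\trop(U)$. By continuity, $\iota$ maps each such interior into a single open cell of $\Gamma$. So the pairs with $\iota(a)=\iota(a')$ form a union of relatively open rational polyhedra. Their rational points lie on the diagonal, and hence so do all their points.
\end{proof}

The map $w$ need not be injective on $F$. We shall show that its coincidences can nevertheless be removed by an odd perturbation. The tool is the next lemma.

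\begin{Lemma}\label{diff}
Let $Z,Z'\subset T_k$ be closed subvarieties, $H$ the closure of $ZZ'^{-1}$, and $T_H$ the identity component of the stabilizer of $H$. Then
\begin{enumerate}
\item $H=\bigcup_{u\in N_\bbQ}(\ini_uZ)(\ini_uZ')^{-1}$;
\item $\dim\overline{T_HZ}+\dim\overline{T_HZ'}=\dim H+\dim T_H$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The right side is the set of reductions of the points $zz'^{-1}$, where $z\in Z(\bbK)$ and $z'\in Z'(\bbK)$ have the same valuation. It is thus contained in $H$. Conversely, every point of $H$ is the reduction of a $\bbK$-point of the dense constructible subset $ZZ'^{-1}$, and such a $\bbK$-point has the form $zz'^{-1}$.

(2) Passing to $T_k/T_H$, we may assume that $T_H$ is trivial. Suppose that $\dim Z+\dim Z'>\dim H$. Then for general $h\in H$ the intersection $Z\cap hZ'$ has positive dimension. So it has a $\bbK$-point of some valuation $u\neq0$, and $h\in(\ini_uZ)(\ini_uZ')^{-1}$. There are finitely many such sets, so one of them is dense in $H$. It is invariant under the one-parameter subgroup in the direction $u$, a contradiction.
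\end{proof}

Let $c\neq c'$ be cells over the same cone, and let $H(c,c')$ be the variety $H$ for $Z_c$ and $Z_{c'}$. By \eqref{star}, $\ini_uZ_c$ and $\ini_uZ_{c'}$ are disjoint for all $u$. So $1\notin H$ by Lemma \ref{diff}(1). In particular the codimension $q(c,c')$ of $H$ is positive. Also $T_HZ_c$ and $T_HZ_{c'}$ are disjoint constructible sets, so their closures are different. Fix a total order on the set of subvarieties of $T_k$. We give the pair $(c,c')$ the \emph{sign} $+$ if $\overline{T_HZ_c}$ precedes $\overline{T_HZ_{c'}}$, and the sign $-$ otherwise. Exchanging $c$ and $c'$ replaces $H$ by $H^{-1}$, so it preserves $q$ and reverses the sign.

\begin{Lemma}\label{sign}
Let $(c,c')$ and $(c_1,c_1')$ be two such pairs, with $c\leq c_1$ and $c'\leq c_1'$. Then $q(c,c')\leq q(c_1,c_1')$. If equality holds, the two pairs have the same sign.
\end{Lemma}

\begin{proof}
Let $\sigma_1$ be the cone of $c_1$. Choose rational points $w$ and $w_1$ under the interiors of $c$ and $c_1$, and put $u=w_1-w\in N_{\sigma_1}\otimes\bbQ$. By \eqref{star} we have $Z_{c_1}\subset\ini_uZ_c$ and $Z_{c_1'}\subset\ini_uZ_{c'}$. So $H(c_1,c_1')\subset H(c,c')$ by Lemma \ref{diff}(1).

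If the codimensions agree, both varieties are the same $H$. Then $T_{\sigma_1}\subset T_H$, so $\overline{T_HZ_c}$ is invariant in the direction $u$ and contains $\ini_uZ_c$. Thus $\overline{T_HZ_{c_1}}\subset\overline{T_HZ_c}$, and likewise for $c_1'$ and $c'$. By Lemma \ref{diff}(2), applied to both pairs, the two inclusions are equalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lowerK}]
Consider the odd map $g(a,a')=w(a)-w(a')$ on $\tF$, and let $D$ be its zero set. If $(a,a')\in D$, then by Lemma \ref{iota} the points $\iota(a)$ and $\iota(a')$ lie in the interiors of distinct cells $c,c'$ over the same cone. So $D$ is partitioned into sets $D_q^\pm$, $1\leq q\leq2n$, according to $q(c,c')$ and the sign. Let $D_{<q}$ be the union of those with index less than $q$. By Lemma \ref{sign} and the continuity of $\iota$, the sets $D_{<q}\cup D_q^+$ and $D_{<q}\cup D_q^-$ are closed. They are interchanged by the involution of $\tF$. Using the Euclidean distance, put
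$$h_q=\operatorname{dist}(\,\cdot\,,D_{<q}\cup D_q^-)-\operatorname{dist}(\,\cdot\,,D_{<q}\cup D_q^+),$$
and $h_q=0$ if these sets are empty. Then $h_q$ is continuous and odd, vanishes on $D_{<q}$, and has no zero on $D_q^\pm$.

The set $\trop H(c,c')$ is a fan of codimension $q(c,c')$, and there are finitely many pairs. So we can choose a basis $u_1,\dots,u_{2n}$ of $N_\bbR$ such that, for every pair, the span of $u_1,\dots,u_{q(c,c')}$ meets $\trop H(c,c')$ only in $0$. Put $s=\sum_qh_qu_q$.

Let $(a,a')\in D_q^\pm$, with cells $c,c'$. Then $s(a,a')$ is a nonzero vector in the span of $u_1,\dots,u_q$. So near $(a,a')$ the map $-s$ takes values outside the closed cone $\trop H(c,c')$. On the other hand, for $a_1$ near $a$ the point $\iota(a_1)$ lies in the open star of $c$, and so $w(a_1)-w(a)\in\trop Z_c$ by \eqref{star}. The same holds for $a'$. Since $w(a)=w(a')$, near $(a,a')$ the map $g$ takes values in
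$$\trop Z_c-\trop Z_{c'}\subset\trop H(c,c').$$
Hence there is an open neighbourhood of $D$ on which $g+\varepsilon s$ has no zero for any $\varepsilon>0$. On its compact complement, $g+\varepsilon s$ has no zero when $\varepsilon$ is small. As $g+\varepsilon s$ is odd, this contradicts Lemma \ref{vK}.
\end{proof}

\end{document}
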